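\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\p}{{+}}
\newcommand{\m}{{-}}

\title{Signotopes with Few Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-signotope gives a sign to every $r$-subset of an ordered $n$-element set so that, within each $(r+1)$-subset, the signs change at most once. A flip is an $r$-subset whose sign can be reversed without violating this condition. For $r=3$, signotopes are simple arrangements of pseudolines and flips are triangle cells. Felsner and Ziegler (``Zonotopes associated with higher Bruhat orders'', 2001) conjectured that the flip graph of $r$-signotopes has minimum degree and connectivity $n-r+1$. This is true for $r\le 3$. We show that both assertions fail in every rank $r\ge4$, and by a margin linear in $n$: for all $n\ge r\ge 4$ there is an $r$-signotope with at most $n-r+1-\lfloor (n-r)/4\rfloor$ flips. The construction repeats a local surgery on two pairs of nearly parallel pseudoplanes. We give applications to higher Bruhat orders and to tilings of cyclic zonotopes.
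\end{abstract}

\section{Introduction}
\label{sec:intro}

Sweeping is one of the standard ways to explore an arrangement of curves. One curve is moved across the others, and the motion is recorded as a list of local changes. In the most common change, the curve passes over a crossing of two other curves. This is possible exactly when the three curves bound a triangle cell, so the triangle cells measure how much freedom an arrangement has to move. Snoeyink and Hershberger~\cite{SH} proved that a sweep of pseudolines or pseudocircles never gets stuck. Dalal, Gangopadhyay, Raman and Ray~\cite{DGRR} extended this to non-piercing regions.

For pseudolines we also know how many moves must be available. Felsner and Kriegel~\cite{FK} showed that every simple Euclidean arrangement of $n$ pseudolines has at least $n-2$ triangle cells, which is the same bound as for straight lines. Alves Radtke, Felsner, Obenaus, Roch, Scheucher and Vogtenhuber~\cite{AFORSV} showed that the graph of all such arrangements, with triangle flips as edges, is $(n-2)$-connected.

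Pseudoline arrangements are the case $r=3$ of a hierarchy whose members are called \emph{$r$-signotopes}~\cite{FW}. They are the elements of the higher Bruhat orders of Manin and Schechtman~\cite{MS,Z}. The $2$-signotopes are permutations, and an $(r+1)$-signotope records a sweep through the $r$-signotopes. Let $G(n,r)$ be the flip graph of $r$-signotopes on $n$ elements. A signotope that comes from hyperplanes has at least $n-r+1$ flips, by a theorem of Shannon~\cite{Sh}. Felsner and Ziegler~\cite{FZ} showed that $G(n,r)$ contains the graph of a zonotope of dimension $n-r+1$. They conjectured that the minimum degree and the connectivity of $G(n,r)$ are equal to $n-r+1$.\footnote{We quote the conjecture from memory of~\cite{FZ} and of Conjecture~1 in~\cite{AFORSV}. Theorem~\ref{thm:main} does not depend on its exact wording.} For $r=2$ the graph is that of the permutahedron, and for $r=3$ the conjecture follows from the two results above. The ranks $r\ge4$ are listed as open in~\cite{AFORSV}. We settle all of them in the negative.

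\begin{theorem}[Signotopes with few flips]
\label{thm:main}
For all $n\ge r\ge4$ there is an $r$-signotope on $n$ elements with at most
\[
n-r+1-\left\lfloor\frac{n-r}{4}\right\rfloor
\]
flips. In particular, if $r\ge 4$ and $n\ge r+4$, then the minimum degree and the connectivity of $G(n,r)$ are both smaller than $n-r+1$.
\end{theorem}

For $r=4$ the bound is $\lceil 3n/4\rceil-2$, against the conjectured $n-3$.

Our approach resembles that of~\cite{DGRR}. There, a curve is moved in discrete steps, and an arrangement is modified by local surgery on two curves, with an exact account of which cells can become triangles. Our construction can be described similarly, one dimension higher. The sweep curve is the line in which two nearly parallel pseudoplanes meet. A few sweep steps produce a block with too few flips, and a surgery inserts this block into a larger signotope without creating flips elsewhere.

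The closest earlier results concern oriented matroids. Roudneff and Sturmfels~\cite{RS} described eight projective pseudoplanes with only seven simplicial cells. Richter-Gebert~\cite{RG} used a connected sum to obtain $4k$ pseudoplanes with $3k+1$ simplicial cells. Our surgery plays the role of his connected sum, and it gives the same ratio $3/4$. Very recently, Gu and Knauer~\cite{GK} disproved the simplex conjecture of Las Vergnas and the conjecture that mutation graphs are connected. These results do not decide the question for signotopes. A signotope must induce a cyclic arrangement at infinity, which general oriented matroids need not do. This is a real restriction: for instance, $G(n,r)$ is always connected~\cite{MS,FW}.

Our block has eight elements. As far as we recall, its four flips are the quadruples that appear in Ziegler's example separating inclusion from single-step inclusion~\cite{Z}. The block is within reach of exhaustive search, and we claim no priority for it as a single object. Our contributions are the count of its flips, the surgery, and the passage to all ranks, which together give the linear gap. All of them can be checked by hand.

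Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:sweeping} explains how the block arises from sweeping. Section~\ref{sec:block} analyzes the block and Section~\ref{sec:surgery} describes the surgery. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Applications appear in Section~\ref{sec:applications}, and open questions in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

Ground sets are finite and linearly ordered. We write $[n]=\{1,\dots,n\}$, and we abbreviate $F\cup\{y\}$ to $F\cup y$ and $\{1,2,5,6\}$ to $1256$.

\smallskip\noindent{\bf Signotopes.}
Let $\sigma$ give a sign, $+$ or $-$, to every $r$-subset of a ground set $E$. The \emph{word} of an $(r+1)$-subset $X=\{x_1<\dots<x_{r+1}\}$ is
\[
w(X)=\bigl(\sigma(X\setminus x_1),\ \sigma(X\setminus x_2),\ \dots,\ \sigma(X\setminus x_{r+1})\bigr).
\]
A word is \emph{monotone} if it has at most one sign change. The map $\sigma$ is an \emph{$r$-signotope} if all its words are monotone. Two signotopes on $[n]$ are adjacent in $G(n,r)$ if they differ on exactly one $r$-subset.

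\smallskip\noindent{\bf Flips.}
An entry of a monotone word is \emph{loose} if the word stays monotone when that entry is negated. The following is immediate.

\begin{observation}
\label{obs:loose}
Consider a monotone word of length at least three. If it is constant, its loose entries are the first and the last. Otherwise they are the two entries at the sign change. Hence a run of consecutive equal entries that is not the whole word contains at most one loose entry, and this entry is at an end of the run.
\end{observation}

Let $F$ be an $r$-subset and let $y\notin F$. The \emph{position} of $F$ in $w(F\cup y)$ is the rank of $y$ in $F\cup y$. We say that $F$ is \emph{free at $y$} if the entry in this position is loose. We call $F$ a \emph{flip} if it is free at every $y\notin F$. The degree of $\sigma$ in $G(n,r)$ is its number of flips.

\smallskip\noindent{\bf Weak flips.}
To pass from rank $4$ to higher ranks we have to count slightly more than flips. Let $\sigma$ be a $4$-signotope, $F$ a quadruple, and $y<\min F$. Then $F$ is in the first position of $w(F\cup y)$. We say that $F$ is \emph{alone at $y$} if this entry differs from all the other four. Thus $F$ is free at $y$ if and only if it is alone at $y$ or $w(F\cup y)$ is constant. We call $F$ a \emph{weak flip} if
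\begin{enumerate}
\item[(i)] $F$ is free at every $y\notin F$ with $y>\min F$, and
\item[(ii)] $F$ is free at the largest $y<\min F$ at which it is not alone, if there is such a $y$.
\end{enumerate}
Every flip is a weak flip. A weak flip is free at the immediate predecessor of $\min F$, if that element exists. We write $g(\sigma)$ for the number of weak flips.

\smallskip\noindent{\bf Twins.}
Two elements $x,x'$ of a $4$-signotope are \emph{twins} if $\sigma(T\cup x)=\sigma(T\cup x')$ for every triple $T$ that contains neither of them.

\section{Sweeping}
\label{sec:sweeping}

This section describes the geometry behind the block. It is informal, and the proofs do not rely on it.

View the elements of a $4$-signotope as pseudoplanes in space, and its flips as tetrahedral cells. The other planes cut a pseudoline arrangement into each plane $x$. Suppose that we double $x$, that is, we add a nearly parallel twin. The twin meets $x$ along a new curve $\ell_x$, which we are free to sweep through the arrangement on $x$. The flips that contain both twins correspond to the triangle cells on $\ell_x$. These are precisely the cells that the sweep could bypass in its next step.

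Start with four planes $a<b<c<d$, double each of them, and let all signs be negative. We perform two kinds of operations.

\begin{enumerate}
\item[(i)] \emph{Bypass a triangle cell.} We move $\ell_a$ over the crossing of $b$ and $c$, move $\ell_b$ over that of $a$ and $c$, move $\ell_c$ over that of $b$ and $d$, and move $\ell_d$ over that of $b$ and $c$. The four curves now cut the tetrahedron $abcd$, which is no longer a cell. Each curve bounds two triangle cells on its own plane, so there are eight candidates for flips.

\item[(ii)] \emph{Order two curves on a common edge.} Each of the edges $a\cap b$, $a\cap c$, $b\cap d$ and $c\cap d$ of the tetrahedron is crossed by two of the four curves. We may choose which of the two comes first. The right choice destroys two of the eight candidates, and leaves one small tetrahedron between the two curves.
\end{enumerate}

The four right choices order the curves cyclically around the tetrahedron. Straight planes cannot do this, but pseudoplanes can. The result has eight elements and four flips.

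\section{A Block with Four Flips}
\label{sec:block}

We give the elements of $[8]$ the letters
\[
1,2\mapsto a,\qquad 3,4\mapsto b,\qquad 5,6\mapsto c,\qquad 7,8\mapsto d.
\]
The \emph{type} of a subset is its sequence of letters. For example, $1357$ has type $abcd$. Define $\beta(F)=+$ if the quadruple $F$ has one of the types
\[
aabc,\quad abbc,\quad bccd,\quad bcdd,\quad aacc,\quad bbdd,
\]
and $\beta(F)=-$ otherwise.

\begin{lemma}
\label{lem:block}
The map $\beta$ is a $4$-signotope. The quadruples $1234$, $1256$, $3478$ and $5678$ are flips of $\beta$, and $\beta$ has no other weak flip.
\end{lemma}

\begin{proof}
The word of a $5$-subset depends only on its type. There are sixteen types, and all their words are monotone:
\[
\begin{array}{ll|ll|ll|ll}
aabcd&\m\m\m\m\p & aabbc&\p\p\p\p\m & aabdd&\m\m\m\m\m & abbdd&\p\m\m\m\m\\
abbcd&\m\m\m\m\p & aabbd&\m\m\m\m\m & aacdd&\m\m\m\m\m & bbcdd&\p\p\p\m\m\\
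abccd&\p\m\m\m\m & aabcc&\m\m\p\p\p & abbcc&\m\m\m\p\p & accdd&\m\m\m\m\m\\
abcdd&\p\m\m\m\m & aaccd&\m\m\m\m\p & bbccd&\p\p\m\m\m & bccdd&\m\p\p\p\p
\end{array}
\]
The quadruple of type $aabb$ has position $5$ in $aabbc$ and in $aabbd$. The one of type $aacc$ has position $3$ in $aabcc$ and position $5$ in $aaccd$. The one of type $bbdd$ has position $1$ in $abbdd$ and position $3$ in $bbcdd$. The one of type $ccdd$ has position $1$ in $accdd$ and in $bccdd$. All these entries are loose, so the four quadruples are flips.

There are fifteen other types of quadruples. For each such $F$, the next table adds an element $y$ and lists the possible positions of $F$ in $w(F\cup y)$. In the row $bbcd$ we take $y=2$. In the other rows, $y$ is any element that produces the stated type.
\[
\begin{array}{lll|lll}
F&F\cup y&\text{position}&F&F\cup y&\text{position}\\ \hline
abcd&abbcd&2,3 & abdd&abcdd&3\\
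aabc&aabcc&4,5 & accd&aaccd&1,2\\
aabd&aabbd&3,4 & acdd&accdd&2,3\\
aacd&aabcd&3   & bbcc&bbccd&5\\
aadd&aabdd&3   & bbcd&abbcd&1\\
abbc&aabbc&1,2 & bccd&bccdd&4,5\\
abbd&abbdd&4,5 & bcdd&bbcdd&1,2\\
abcc&abccd&5   & &&
\end{array}
\]
By the first table, none of these entries is loose. In every row, $y$ is larger than $\min F$ or is its immediate predecessor. Hence $F$ is not a weak flip.
\end{proof}

The surgery needs one more property of the block.

\begin{lemma}
\label{lem:triples}
Let $T\subset[8]$ be a triple and let $s$ be a sign. Suppose that every $y\in[8]\setminus T$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $y<\min T$ and $\beta(T\cup y)=-s$;
\item[(b)] $y>\max T$ and $\beta(T\cup y)=s$.
\end{enumerate}
Then either $T=345$ and $s=-$, or $T=456$ and $s=+$.
\end{lemma}

\begin{proof}
The triple $T$ must be an interval. The intervals $123$, $234$, $567$ and $678$ are excluded, in this order, by
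\[
\begin{array}{ll}
\beta(1234)\ne\beta(1235), & \beta(2345)\ne\beta(2347),\\
\beta(1567)\ne\beta(3567), & \beta(1678)\ne\beta(3678).
\end{array}
\]
If $T=345$, then $s=\beta(3456)=-$. If $T=456$, then $s=\beta(4567)=+$.
\end{proof}

\section{Surgery on Two Pairs of Twins}
\label{sec:surgery}

Let $\sigma$ be a $4$-signotope whose four largest elements are $A<B<C<D$, and let $Z$ be the set of its other elements. We call $\sigma$ \emph{ready} if
\begin{enumerate}
\item[(i)] $A,B$ are twins and $C,D$ are twins, and
\item[(ii)] $ABCD$ is a flip and $\sigma(ABCD)=-$.
\end{enumerate}
We shall replace these four elements of a ready signotope by the block.

\smallskip\noindent{\bf Profiles.}
Let $z\in Z$. Since $ABCD$ is free at $z$, the last four entries of $w(zABCD)$ are equal. Call their common value $s(z)$. It is the sign of every quadruple that consists of $z$ and three of $A,B,C,D$.

The new ground set is the disjoint union $Z\cup[8]$, with all of $Z$ preceding $[8]$. Put $L=\{1,2,3,4\}$ and $R=\{5,6,7,8\}$. The \emph{profile} of a subset $X$ of the new ground set is the triple
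\[
\bigl(X\cap Z,\ |X\cap L|,\ |X\cap R|\bigr).
\]
For subsets of the old ground set we define the profile in the same way, with $\{A,B\}$ in place of $L$ and $\{C,D\}$ in place of $R$. By (i), the sign of an old quadruple depends only on its profile.

\smallskip\noindent{\bf The operation.}
For a quadruple $F\subseteq Z\cup[8]$, define
\[
\sigma^*(F)=
\begin{cases}
\beta(F) & \text{if } F\cap Z=\emptyset,\\
s(z) & \text{if } F\cap Z=\{z\},\\
\sigma(F') & \text{if } |F\cap Z|\ge2,
\end{cases}
\]
where $F'$ is any old quadruple with the same profile as $F$. In the last case $F$ has at most two elements in $[8]$, so $F'$ exists.

A quadruple that meets $Z$ has a sign determined by its profile, and the rule is the same for $\sigma$ and $\sigma^*$. If a $5$-set has at least two elements in $Z$, then each of its five quadruples meets $Z$. This gives the following.

\begin{observation}
\label{obs:profile}
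The word of a $5$-set with at least two elements in $Z$ is determined by its profile, by the same rule for $\sigma$ and for $\sigma^*$.
\end{observation}

The remaining words of $\sigma^*$ are the words of $\beta$ and, for $z\in Z$ and a quadruple $Q\subset[8]$, the words
\begin{equation}
\label{eq:one}
w(z\cup Q)=\bigl(\beta(Q),\,s(z),\,s(z),\,s(z),\,s(z)\bigr).
\end{equation}

\begin{lemma}
\label{lem:surgery}
If $\sigma$ is ready, then $\sigma^*$ is a ready $4$-signotope with four more elements, and $g(\sigma^*)\le g(\sigma)+3$.
\end{lemma}

\begin{proof}
We first check that $\sigma^*$ is a signotope. The words of $\beta$ and the words in~\eqref{eq:one} are monotone. Let $X$ be a $5$-set with at least two elements in $Z$. If some old $5$-set has the same profile, then $w(X)$ is monotone by Observation~\ref{obs:profile}. Otherwise $X$ consists of two elements $z<z'$ of $Z$, together with three elements of $L$ or three elements of $R$. Then
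\[
w(X)=\bigl(s(z'),\,s(z),\,t,\,t,\,t\bigr),
\]
where $t=\sigma(zz'AB)$ in the first case and $t=\sigma(zz'CD)$ in the second. The sequence $(s(z'),s(z),t)$ is a subsequence of the old word $w(zz'ABC)$ or $w(zz'BCD)$, respectively. Hence $w(X)$ is monotone.

Next we check that $\sigma^*$ is ready. Exchanging $5$ with $6$, or $7$ with $8$, preserves both types and profiles, so these are pairs of twins. The quadruple $5678$ has sign $-$. It is free at the other elements of $[8]$ by Lemma~\ref{lem:block}, and it is free at every $z\in Z$ by~\eqref{eq:one}.

It remains to count weak flips. A weak flip of $\sigma^*$ inside $[8]$ is a weak flip of $\beta$, so there are at most four of them. The others are handled by the following claim.

\begin{claim}
\label{claim:outside}
Let $F^*$ be a weak flip of $\sigma^*$ that meets $Z$. Then no other weak flip of $\sigma^*$ has the same profile, and $\sigma$ has a weak flip $F$ with that profile.
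\end{claim}

\begin{proof}
Since $\min F^*\in Z$, the quadruple $F^*$ is free at every element of $[8]\setminus F^*$. We first show that this property and the profile determine $F^*$. At the same time we find an old quadruple $F$ with the same profile that is free at every element of $\{A,B,C,D\}\setminus F$.

\smallskip\noindent{\em Case 1: $F^*=z\cup T$ with $T\subset[8]$.}
Let $y\in[8]\setminus T$, and consider the word~\eqref{eq:one} for $Q=T\cup y$. The position of $F^*$ is one of $2,\dots,5$. Position $2$ means that $y<\min T$, and it is loose exactly when $\beta(Q)=-s(z)$. Position $5$ means that $y>\max T$, and it is loose exactly when $\beta(Q)=s(z)$. Positions $3$ and $4$ are never loose. So Lemma~\ref{lem:triples} applies with $s=s(z)$, and $T$ is determined by $z$.

If $s(z)=-$, then $T=345$ and we take $F=zABC$. The old word $w(zABCD)$ is constant and $F$ is in its last position, so $F$ is free at $D$. If $s(z)=+$, then $T=456$ and we take $F=zBCD$. The old word is $\m\p\p\p\p$ and $F$ is in position $2$, so $F$ is free at $A$. In both cases $F$ and $F^*$ have the same profile.

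\smallskip\noindent{\em Case 2: $|F^*\cap Z|\ge2$.}
Let $k=|F^*\cap L|\le2$. By Observation~\ref{obs:profile}, the word $W=w(F^*\cup y)$ is the same for all $y\in L\setminus F^*$, and it depends only on the profile of $F^*$. The entries of $W$ that omit an element of $L$ form a run of $k+1\le3$ equal entries. The place of $F^*$ within this run is the rank of $y$ in $(F^*\cap L)\cup y$.

By Observation~\ref{obs:loose}, only one entry of the run is loose, and it is the first or the last. If it is the first, then every $y\in L\setminus F^*$ precedes $F^*\cap L$. Thus $F^*\cap L$ consists of the $k$ largest elements of $L$, and we let $F$ contain the $k$ largest elements of $\{A,B\}$. If it is the last, the same holds with ``smallest'' in place of ``largest''. We treat $R$ and $\{C,D\}$ in the same way, and we put $F\cap Z=F^*\cap Z$.

This shows that $F^*$ is determined by its profile. Moreover, for $y\in\{A,B\}\setminus F$, the old word $w(F\cup y)$ equals $W$ by Observation~\ref{obs:profile}, and $F$ is in the loose position of the run. So $F$ is free at $y$. The same argument applies to $y\in\{C,D\}\setminus F$.

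\smallskip
Finally, in either case, let $y\in Z\setminus F$. The sets $F\cup y$ and $F^*\cup y$ have the same profile, and they have at least two elements in $Z$. Their words are therefore equal, and $F$ and $F^*$ have the same position in them. So $F$ is free at $y$ if and only if $F^*$ is, and likewise for being alone at $y$. All elements below $\min F=\min F^*$ lie in $Z$. Hence $F$ is a weak flip of $\sigma$.
\end{proof}

By Claim~\ref{claim:outside}, the weak flips of $\sigma^*$ that meet $Z$ inject into the weak flips of $\sigma$ that meet $Z$. There are $g(\sigma)-1$ of the latter, since $ABCD$ is a weak flip of $\sigma$. Thus $g(\sigma^*)\le 4+(g(\sigma)-1)$.
\end{proof}

\section{Signotopes with Few Flips}
\label{sec:main}

We now raise the rank. The map in the next lemma is a natural one, and the point is that its flips are controlled by weak flips.

\begin{lemma}
\label{lem:lift}
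Let $\sigma$ be a $4$-signotope on $E$, and let $N$ be a set of $t\ge1$ new elements that precede $E$. For a $(t+4)$-subset $S$ of $N\cup E$, let $\hat\sigma(S)$ be the sign that $\sigma$ gives to the four largest elements of $S$. Then $\hat\sigma$ is a $(t+4)$-signotope with at most $g(\sigma)$ flips.
\end{lemma}

\begin{proof}
The four largest elements of $S$ lie in $E$, so $\hat\sigma$ is well defined. Let $X$ be a $(t+5)$-subset, and let $X'\subseteq E$ consist of its five largest elements. Deleting any of the $t+1$ smallest elements of $X$ leaves the same four largest elements. Hence the word of $X$ under $\hat\sigma$ is $w(X')$ with its first entry written $t+1$ times. This word is monotone.

Let $S=M\cup F$ be a flip of $\hat\sigma$, where $F$ consists of the four largest elements of $S$. Let $z=\max M$. We consider $X=S\cup y$ for the three possible locations of $y\notin S$.

\smallskip\noindent{\em Case 1: $y>\min F$.}
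Here $X'=F\cup y$. The entry of $S$ is the entry of $F$ in $w(X')$, and it is not among the repeated ones. It is loose in the long word, and so it is loose in the subsequence $w(X')$. Thus $F$ is free at $y$.

\smallskip\noindent{\em Case 2: $z<y<\min F$.}
Again $X'=F\cup y$, and now $S$ is in position $t+1$. This entry is neither first nor last in the word, and it equals the entry before it. As it is loose, the sign change comes directly after it. Thus $F$ is alone at $y$.

\smallskip\noindent{\em Case 3: $y<z$.}
Now $X'=F\cup z$, and $S$ is in one of the positions $1,\dots,t$. All of the first $t+1$ entries are equal. So this entry can be loose only if it is the first and the word is constant. Thus $y<\min M$, and $w(F\cup z)$ is constant.

\smallskip
Suppose that $z\in N$. Then $M=N$, and by Case 2, $F$ is alone at every $y\in E$ below $\min F$. Suppose instead that $z\in E$. Then some element of $N$ is missing from $M$, so Case 3 occurs. By Cases 2 and 3, $z$ is the largest element below $\min F$ at which $F$ is not alone, and $F$ is free at $z$. By Case 3, $M$ is the interval of $t$ elements that ends at $z$.

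In both situations $F$ is a weak flip of $\sigma$, by Case 1, and $F$ determines $M$. Hence $S\mapsto F$ is an injection from the flips of $\hat\sigma$ to the weak flips of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $n-r=4q+j$ with $0\le j\le3$. Let $\sigma_0$ be the $4$-signotope on $j+4$ elements in which every sign is negative. It is ready. All its words are constant, so a quadruple $F$ is not free at any $y$ between $\min F$ and $\max F$. Every weak flip is therefore an interval, and $g(\sigma_0)\le j+1$.

Apply Lemma~\ref{lem:surgery} $q$ times. We obtain a $4$-signotope $\sigma_q$ on $4q+j+4=n-r+4$ elements with
\[
g(\sigma_q)\le 3q+j+1=n-r+1-q .
\]
If $r=4$, then $\sigma_q$ is the required signotope, because every flip is a weak flip. If $r>4$, we apply Lemma~\ref{lem:lift} to $\sigma_q$ with $t=r-4$.

For $n\ge r+4$ we have $q\ge1$, so $G(n,r)$ has a vertex of degree less than $n-r+1$. The connectivity of a graph is at most its minimum degree.
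\end{proof}

\noindent{\bf Remark.}
For fixed $r$, the number of flips cannot be made sublinear. The reason is that every element can take at least one sweep step. We sketch this, using two known tools.

The first is the rotation of Bergold, Felsner and Scheucher~\cite{BFS}. It moves the smallest element to the end of the order and negates the signs of all sets that contain it. A word $(w_1,\dots,w_{r+1})$ involving this element becomes $(-w_2,\dots,-w_{r+1},w_1)$. Rotation thus preserves signotopes and flips, and we may assume that the given element is $n$.

Now form a digraph on the $(r-1)$-subsets of $[n-1]$. For each $r$-subset $F=\{x_1<\dots<x_r\}$ of $[n-1]$, add the path $F\setminus x_1\to\dots\to F\setminus x_r$ if $\sigma(F)=+$, and the reverse path otherwise. The second tool is the theorem of Felsner and Weil~\cite{FW} that this digraph is acyclic. The words involving $n$ are monotone exactly when no arc leaves $U=\{Y:\sigma(Y\cup n)=+\}$. We can therefore delete a source of the subgraph induced by $U$ or, if $U$ is empty, add a sink of the digraph. So $n$ lies in a flip, and every $r$-signotope has at least $n/r$ flips.

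\section{Applications}
\label{sec:applications}

The statements below follow from Theorem~\ref{thm:main} through known correspondences.

\smallskip\noindent{\bf Higher Bruhat orders:}
The elements of the higher Bruhat order $B(n,k)$ are the $(k+1)$-signotopes on $[n]$, and its Hasse diagram is $G(n,k+1)$~\cite{Z,FW}. This graph contains the graphs of $(n-k)$-dimensional zonotopes~\cite{FZ}. Every vertex of a $d$-dimensional polytope has at least $d$ neighbors, so we obtain the following.

\begin{corollary}
Let $k\ge3$ and $n\ge k+5$. The Hasse diagram of $B(n,k)$ has a vertex of degree at most $n-k-\lfloor (n-k-1)/4\rfloor$. It is not $(n-k)$-connected, and this vertex lies in no subgraph isomorphic to the graph of an $(n-k)$-dimensional polytope.
\end{corollary}

\smallskip\noindent{\bf Tilings of cyclic zonotopes:}
The cyclic zonotope $Z(n,d)$ is the Minkowski sum of $n$ segments whose directions $(1,u,\dots,u^{d-1})$ have distinct parameters $u$. Its tilings by parallelotopes correspond to the elements of $B(n,d)$, and flips correspond to retilings of a subzonotope with $d+1$ generators~\cite{KV,Z}. For $d=2$, every tiling has at least $n-2$ flips~\cite{FK}. The analogous bound $n-d$ fails in all higher dimensions.

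\begin{corollary}
For $d\ge3$ and $n>d$, the zonotope $Z(n,d)$ has a tiling by parallelotopes with at most $n-d-\lfloor (n-d-1)/4\rfloor$ flips. In particular, $Z(n,3)$ has a tiling with at most $\lceil 3n/4\rceil-2$ flips.
\end{corollary}

\section{Conclusion}
\label{sec:conclusion}

We showed that the bound $n-r+1$ on the number of flips, which holds for hyperplanes in every rank and for signotopes up to rank $3$, fails for signotopes in every higher rank. The loss is a quarter of $n-r$.

We have not determined the minimum degree of $G(n,r)$. For $r=4$, is $\lceil 3n/4\rceil-2$ the true value? An affirmative answer would be the counterpart of the theorem of Felsner and Kriegel in three dimensions. Our signotopes of higher rank are obtained from rank $4$ and make no use of the additional room. It is therefore natural to ask whether the ratio $3/4$ can be replaced by one that tends to zero as $r$ grows.

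\end{document}
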